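# Quantization of Lie bialgebras without associators

Claude

*Autonomous unpublished manuscript*

## Abstract

Drinfeld asked in [Dr3] whether Lie bialgebras can be quantized by universal formulas, and Etingof and Kazhdan [EK] proved that they can. Their proof, like the shorter one of Ševera [S], starts from the existence of a rational Drinfeld associator. We give a self-contained proof which uses no associator, no braided category and no double. The deformation is a convergent holonomy of one ordinary differential equation, and its coefficients are made rational by linear algebra.

## Introduction

We prove the Etingof–Kazhdan theorem: over a field of characteristic zero, every Lie bialgebra, of finite or infinite dimension, has a quantization which is functorial and is given by universal acyclic formulas with rational coefficients. These are Theorems 6.2 and 6.3 below, and Theorems 9.6, 10.1 and 10.2 of [EK]. We assume only the Poincaré–Birkhoff–Witt theorem and the homotopy invariance of the holonomy of a flat connection.

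We work with a Poisson Hopf algebra $A$, pictured as the algebra of functions on a Poisson group $G$. Enveloping algebras are obtained at the end by reversing arrows. There are four steps.

1) The bracket defines an operator $t$ on $A\otimes A$ satisfying the infinitesimal braid relation (Chapter 2).

2) For a finite set $X\subset\mathbb R$, consider the left invariant functions on $G^X$. To multiply two of them, we put them on two parallel copies of $X$ in the complex plane. We then bring the copies together from infinity, following the Knizhnik–Zamolodchikov (KZ) equation. The result converges and is associative (Chapter 3).

3) Two points give an algebra $H$, three points give homomorphisms $H\to H\otimes H$, and four points give a weak form of coassociativity. The counit turns it into the usual form (Chapter 4).

4) These formulas have complex coefficients. They determine a derivation of the category of Hopf operations. Being a derivation is a linear condition, so the coefficients can be projected to $\mathbb Q$ (Chapter 5).

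**Remarks.** 1. The simplest earlier proof known to us is [S], extended to Poisson Hopf algebras in [PS]. It needs Drinfeld's theorem on rational associators [Dr2, Dr4], which involves regularized KZ solutions, the pentagon and hexagon identities, and the Grothendieck–Teichmüller group. It also needs the braided category of Drinfeld–Yetter modules and the coherence theorem. Here all of this is replaced by one convergent limit, two homotopies of paths, and Chapter 5. The proofs in [En, T] also use associators. The transcendental constructions [MW, K] use, respectively, configuration space integrals and the Riemann–Hilbert correspondence on the Ran space.

2. Several ideas are borrowed.

- The invariant functions on $G^X$, the role of $t$, and the recovery of the coproduct from three points come from [S, PS]. Our product is an analytic counterpart of the products there and in [LS]. The statement of Theorem 5.2 is due to [PS].
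- Comparing KZ holonomies in asymptotic regions is Drinfeld's method [Dr2]. For semisimple Lie algebras, Toledano Laredo constructed the quantum group from a different KZ-type equation; see [TX].
- Lemma 4.2 is a linear version of the four quasigroups theorem [ABH].
- Lemma 5.1 is the argument of [EE]. Descent by means of a grading is familiar from [Su, Dr4].

What we believe to be new is the direct construction in Chapters 3 and 4, and its combination with descent at the level of Hopf algebras.

3. We do not reprove the applications in [EK] to $r$-matrices and quasitriangular structures.

## 1. Poisson Hopf algebras.

**1.1. *The universal Poisson Hopf algebra.*** A Poisson Hopf algebra is a commutative Hopf algebra $(A,m,1,\Delta,\varepsilon,S)$ with a Poisson bracket such that, in Sweedler's notation,
$$\Delta\{a,b\}=\{a_1,b_1\}\otimes a_2b_2+a_1b_1\otimes\{a_2,b_2\}.\tag{1.1}$$
Applying $\varepsilon\otimes\varepsilon$ gives $\varepsilon\{a,b\}=0$.

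Let $\mathcal P$ be the $\mathbb Q$-linear symmetric monoidal category freely generated by a Poisson Hopf algebra $A$. Its objects are the powers $A^{\otimes n}$. Its morphisms are linear combinations of expressions built from the structure maps and permutations by composition and tensor product, modulo the axioms. They are graded by the number of brackets.

For a field $K\supset\mathbb Q$, let $\widehat{\mathcal P}_K$ have the same objects, and as morphisms the series $\sum h^nf_n$, with $f_n$ of degree $n$ in $\mathcal P\otimes K$. A morphism which is invertible modulo $h$ is invertible.

**Definition.** A *universal quantization over $K$* is a Hopf algebra structure on $A$ in $\widehat{\mathcal P}_K$ which is the original one modulo $h$, and whose product satisfies $a*b-b*a\equiv h\{a,b\}$ mod $h^2$.

We write identities between morphisms by means of elements; all such formulas are linear in each letter. We also speak of $A$ as the functions on a group $G$. This is legitimate because $A$ is a group object in the category opposite to that of commutative algebras in $\mathcal P$.

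**1.2. *Invariants.*** For a finite set $X$, let $A^X$ be the tensor power of $A$ with factors labelled by $X$. Simultaneous left translation is the map
$$\lambda:A^X\to A\otimes A^X,\qquad \lambda(a\otimes\dots\otimes b)=a_1\cdots b_1\otimes a_2\otimes\dots\otimes b_2 .$$
Let $B_X$ consist of the invariant elements, those with $\lambda F=1\otimes F$. If $X=\{x_0<\dots<x_n\}$, we identify $A^{\otimes n}$ with $B_X$ by
$$f\mapsto f(g_{x_0}^{-1}g_{x_1},\dots,g_{x_{n-1}}^{-1}g_{x_n}).\tag{1.2}$$
The inverse is the substitution of $(1,u_1,u_1u_2,\dots)$. In particular, $B_X$ is an object of $\mathcal P$ and a direct summand of $A^X$.

For $X\subset Y$ we embed $B_X$ in $B_Y$ by inserting units. For $x<y$ we write $f^{xy}\in B_{\{x,y\}}$ for the function $f(g_x^{-1}g_y)$.

## 2. The operator $t$.

**2.1. *Definition and invariance.*** Put
$$a\triangleright b=\{a_1,b\}S(a_2),\qquad r(a\otimes b)=a_2\otimes (a_1\triangleright b),\qquad t=r+r_{21}.$$
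The first operation is the infinitesimal dressing action. Subscripts on operators indicate the factors in which they act. The Leibniz rule shows that $a\triangleright b$ is a derivation in $b$, and that
$$(aa')\triangleright b=\varepsilon(a')\,a\triangleright b+\varepsilon(a)\,a'\triangleright b,\qquad 1\triangleright b=0.\tag{2.1}$$

**Lemma 2.1.**

(i) *The operator $r$, and hence $t$, is a derivation in each factor:*
$$r(m\otimes \mathrm{id})=(m\otimes \mathrm{id})(r_{13}+r_{23}),\qquad r(\mathrm{id}\otimes m)=(\mathrm{id}\otimes m)(r_{12}+r_{13}),$$
*and it kills $1\otimes a$ and $a\otimes 1$.*

(ii) *$mr(a\otimes b)=\{a,b\}$, $\ mt=0$, and $(\mathrm{id}\otimes\varepsilon)r=0$.*

(iii) *If $F\in A^X$, $\lambda F=F'\otimes F''$, and $z$ labels an extra factor, then $\sum_{x\in X}r_{xz}(F\otimes c)=F''\otimes(F'\triangleright c)$. This is zero if $F$ is invariant.*

(iv) *$t$ commutes with $\lambda$.*

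*Proof.* Parts (i)–(iii) are immediate from the definitions and (2.1). For (iv), equation (1.1) gives
$$\Delta(a\triangleright b)=(a\triangleright b_1)\otimes b_2+a_1S(a_3)b_1\otimes(a_2\triangleright b_2).$$
Therefore
$$\lambda\, r(a\otimes b)=\{a_1,b_1\}\otimes a_2\otimes b_2+a_1b_1\otimes r(a_2\otimes b_2).$$
The first term cancels when we add the same formula for $r_{21}$. $\square$

**2.2. *The infinitesimal braid relation.***

**Proposition 2.2.** $[t_{12},t_{13}+t_{23}]=0$.

*Proof.* Lemma 2.1(iii),(iv) give $[t_{12},r_{13}+r_{23}]=0$. Put
$$C=C_{123}=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].$$
Then
$$C_{123}+C_{213}=[t_{12},r_{13}+r_{23}]=0,\qquad C_{312}+C_{321}=[r_{31}+r_{32},t_{12}].$$
So it suffices to show that $C=0$.

By its definition, $r$ commutes with right translation in its first factor. Hence $C$ commutes with right translation in the first factor. Since $C_{123}=-C_{213}$, the same holds in the second factor. Consequently
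$$C(a\otimes b\otimes c)=a_2\otimes b_2\otimes\varphi(a_1\otimes b_1\otimes c),\qquad \varphi=(\varepsilon\otimes\varepsilon\otimes\mathrm{id})C .$$
Let $m_3$ be the triple product. Then
$$\varphi(a\otimes b\otimes c)=m_3C(a_1\otimes b_1\otimes c)\,S(a_2)S(b_2),$$
so it suffices to show that $m_3C=0$.

By Lemma 2.1(i),(ii), the maps $\{a,\{b,c\}\}$, $\{\{a,c\},b\}$ and $\{\{a,b\},c\}$ are, respectively,
$$m_3(r_{12}+r_{13})r_{23},\qquad m_3(r_{12}-r_{23})r_{13},\qquad m_3(r_{13}+r_{23})r_{12}.$$
The sum of the first two minus the third is $m_3C$. It vanishes by the Jacobi identity. $\square$

It follows that the KZ form $\sum_{a<b}t_{ab}\,d\log(z_a-z_b)$ is flat. Indeed, it is closed, and in its square the terms belonging to disjoint pairs cancel. For each triple of indices, the commutators $[t_{12},t_{23}]$, $[t_{23},t_{31}]$, $[t_{31},t_{12}]$ are equal by Proposition 2.2. The corresponding terms cancel because the forms $\theta_{ab}=d\log(z_a-z_b)$ satisfy
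$$\theta_{12}\wedge\theta_{23}+\theta_{23}\wedge\theta_{31}+\theta_{31}\wedge\theta_{12}=0.$$

## 3. The product.

**3.1. *Holonomy.*** Let $\omega=h\sum_j f_j\omega_j$ be a finite sum, where the $f_j$ are endomorphisms of degree one in $\mathcal P$ and the $\omega_j$ are complex 1-forms. The holonomy $Z_\omega$ along a path is the final value of the solution of $dZ=\omega Z$ with initial value $\mathrm{id}$.

The coefficient of $h^n$ in $Z_\omega$ is a combination of the finitely many products $f_{j_1}\cdots f_{j_n}$, with iterated integrals as coefficients. Thus each coefficient of each expression below varies in a finite dimensional space. Limits and estimates are taken coefficientwise in these spaces. If $\int|\omega|\le L$, the coefficient of $h^n$ in $Z_\omega$ is $O(L^n)$.

For quantities depending on a small $\tau>0$, write $P\approx P'$ if each coefficient of $P-P'$ is $O(\tau|\log\tau|^N)$ for some $N$. This relation is preserved by composition with holonomies for which $\int|\omega|=O(|\log\tau|)$.

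**Lemma 3.1.** *Let $\alpha,\beta$ be forms on a path depending on $\tau$, with $\int|\alpha|$ and $\int|\beta|$ both $O(|\log\tau|)$. If $\varphi$ is a fixed morphism and $\int|\varphi\alpha-\beta\varphi|=O(\tau)$, then $\varphi Z_\alpha\approx Z_\beta\varphi$.*

*Proof.* Let $Z'$ and $Z''$ denote holonomies before and after a variable point of the path. Differentiating $Z''_\beta\varphi Z'_\alpha$ gives
$$\varphi Z_\alpha-Z_\beta\varphi=\int Z''_\beta(\varphi\alpha-\beta\varphi)Z'_\alpha.\qquad\square$$

**3.2. *Construction of the product.*** Fix a finite set $X\subset\mathbb R$. Label the factors of $A^X\otimes A^X$ by $x$ and $y'$, where $x,y\in X$, and put
$$\rho(s)=\frac{h}{2\pi i}\sum_{x,y\in X}\frac{t_{xy'}}{s+i(x-y)}.\tag{3.1}$$
Let $m$ also denote the product of $A^X$, and let $\iota$ be the inclusion of a tensor power of $B_X$ in the same power of $A^X$. We have
$$\rho(s)=O(s^{-1}),\quad \rho'(s)=O(s^{-2})\qquad\text{for } s>0,\tag{3.2}$$
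$$m\rho(s)=O(1)\qquad\text{as } s\to0\text{ in }\mathbb C,\tag{3.3}$$
$$\rho(s)\iota=O(|s|^{-2})\qquad\text{as } s\to\infty\text{ in }\mathbb C.\tag{3.4}$$
Estimate (3.2) is clear. Estimate (3.3) holds because $mt_{xx'}=0$. Estimate (3.4) holds because $\sum_{x,y}t_{xy'}\,\iota=0$, by Lemma 2.1(iii).

Let $Z(a,b)$ be the holonomy of $\rho(s)ds$ from $b$ to $a$ along the real axis, and put $P(a,b)=mZ(a,b)\iota$. By Lemma 2.1(iv), this is a map $B_X\otimes B_X\to B_X$.

**Lemma 3.2.** *The limit of $P(a,b)$ as $a\to+0$ and $b\to+\infty$ exists.*

*Proof.* Write $P(a,b)=mZ(a,1)\circ Z(1,b)\iota$. The derivatives of the two factors are $m\rho(a)Z(a,1)$ and $-Z(1,b)\rho(b)\iota$. By (3.2)–(3.4), their coefficients are $O(|\log a|^N)$ and $O(b^{-2}\log^Nb)$. These are integrable at $0$ and at $\infty$, respectively. $\square$

We denote the limit by $*$. Modulo $h$ it is the original product.

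**Lemma 3.3.**

(i) *The element $1$ is a unit for $*$. The inclusions $B_X\subset B_Y$, and the map $\varepsilon$ on $B_X$ which applies the counit in all factors, are multiplicative.*

(ii) *The product on $A$ defined by $(f*g)^{xy}=f^{xy}*g^{xy}$ does not depend on $x<y$, and*
$$f*g\equiv fg+\tfrac h2\{f,g\}\mod h^2.$$

*Proof.* (i) The operator $t$ vanishes when either factor is $1$, and $(\varepsilon\otimes\varepsilon)t=0$.

(ii) Rescaling $s$ by $y-x$ turns the form $\rho(s)ds$ for $\{x,y\}$ into the form for $\{0,1\}$. This proves independence.

The element $mt_{10'}(f^{01}\otimes g^{01})$ is invariant, so we can compute it by applying $\varepsilon$ in the factors $0$ and $0'$. This kills the term $r_{10'}$. By Lemma 2.1(iii), the term $r_{0'1}$ may be replaced by $-r_{1'1}$, which contributes $-\{g,f\}$. Thus the element is $\{f,g\}^{01}$. By symmetry, $t_{01'}$ gives its negative. So the linear term of $f*g$ is $h\{f,g\}$ times
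$$\frac1{2\pi i}\int_\infty^0\Big(\frac1{s+i}-\frac1{s-i}\Big)ds=\frac12.\qquad\square$$

**3.3. *Associativity.***

**Proposition 3.4.** *The product $*$ on $B_X$ is associative.*

*Proof.* On $A^X\otimes A^X\otimes A^X$, over the quadrant $u,v>0$, consider the form
$$\omega=\rho_{12}(u)\,du+\rho_{13}(u+v)\,d(u+v)+\rho_{23}(v)\,dv .$$
Up to the factor $h/2\pi i$, it is the KZ form of the three rows of points $ix+u+v$, $ix+v$, $ix$, where $x\in X$. Hence it is flat. Let $Z_\omega$ be its holonomy from $(\tau^{-1},\tau^{-1})$ to $(\tau,\tau)$. We compute it along the four segments
$$(\tau^{-1},\tau^{-1})\to(\tau^{-1},\tau^{-2})\to(\tau^{2},\tau^{-2})\to(\tau^{2},\tau)\to(\tau,\tau).$$
Call their holonomies $Z_1,\dots,Z_4$. On each segment $\int|\omega|=O(|\log\tau|)$ by (3.2), so we may use Lemma 3.1.

On the first segment, $\omega\iota=O(v^{-2})dv$ by (3.4). Hence $Z_1\iota\approx\iota$.

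On the second, the term $\rho_{13}$ is $O(\tau^2)$ and the length is less than $\tau^{-1}$. Hence $Z_2\approx Z(\tau^2,\tau^{-1})\otimes\mathrm{id}$.

On the third, Lemma 2.1(i) and (3.2) give
$$(m\otimes\mathrm{id})\,\omega-\rho(v)dv\,(m\otimes\mathrm{id})=(m\otimes\mathrm{id})\big(\rho_{13}(v+\tau^2)-\rho_{13}(v)\big)dv=O(\tau^2v^{-2})\,dv .$$
The integral of this bound over $v\ge\tau$ is $O(\tau)$. Hence $(m\otimes\mathrm{id})Z_3\approx Z(\tau,\tau^{-2})(m\otimes\mathrm{id})$.

On the fourth, $m_3\omega=O(1)du$ by (3.3), and the length is less than $\tau$. Hence $m_3Z_4\approx m_3$.

Combining these four relations, we get
$$m_3Z_\omega\iota\approx P(\tau,\tau^{-2})\circ\big(P(\tau^2,\tau^{-1})\otimes\mathrm{id}\big).$$
Exchanging $u$ and $v$ gives a second path with the same ends. Along it, the same argument gives
$$m_3Z_\omega\iota\approx P(\tau,\tau^{-2})\circ\big(\mathrm{id}\otimes P(\tau^2,\tau^{-1})\big).$$
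Now let $\tau\to0$ and use Lemma 3.2. $\square$

**3.4. *Commuting subalgebras.***

**Proposition 3.5.** *If $\max X\le\min Y$, then $B_X$ and $B_Y$ commute in $B_{X\cup Y}$.*

*Proof.* Let $F\in B_X$ and $F'\in B_Y$. Since $t$ kills units, we may work in $A^X\otimes A^Y$ and keep in (3.1) only the terms with $x\in X$, $y\in Y$. Then all poles of $\rho$ lie on the ray $i[0,\infty)$.

Exchanging the two rows replaces $s$ by $-s$ in the form $\rho(s)ds$. Therefore
$$F*F'=\lim_{\tau\to0} mZ(\tau,\tau^{-1})(F\otimes F'),\qquad F'*F=\lim_{\tau\to0} mZ(-\tau,-\tau^{-1})(F\otimes F').$$
Deform the segment from $\tau^{-1}$ to $\tau$ through the lower half-plane. It becomes a large half-circle, followed by the segment from $-\tau^{-1}$ to $-\tau$, followed by a small half-circle. By Lemma 3.1 with (3.4) and (3.3), the holonomies of the half-circles satisfy $Z_{\rm large}\,\iota\approx\iota$ and $mZ_{\rm small}\approx m$. So the two limits are equal. $\square$

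## 4. The coproduct.

**4.1. *Three and four points.*** Let $H$ be $A$ with the product of Lemma 3.3(ii). For $x<y<z$, consider the map
$$H\otimes H\to B_{\{x,y,z\}},\qquad f\otimes g\mapsto f^{xy}*g^{yz}.$$
It is an algebra homomorphism by Propositions 3.4 and 3.5. Modulo $h$ it is (1.2), so it is an isomorphism. Composing $f\mapsto f^{xz}$ with its inverse, we obtain a unital homomorphism
$$\Delta_{xyz}:H\to H\otimes H .$$
We have $\Delta_{xyz}\equiv\Delta$ mod $h$, because $g_x^{-1}g_z=(g_x^{-1}g_y)(g_y^{-1}g_z)$. By Lemma 3.3(i), we also have $(\varepsilon\otimes\varepsilon)\Delta_{xyz}=\varepsilon$.

**Lemma 4.1.** $(\Delta_{012}\otimes\mathrm{id})\Delta_{023}=(\mathrm{id}\otimes\Delta_{123})\Delta_{013}$.

*Proof.* The map $f\otimes g\otimes l\mapsto f^{01}*g^{12}*l^{23}$ from $H^{\otimes3}$ to $B_{\{0,1,2,3\}}$ is an isomorphism, since it is one modulo $h$. Its composition with either side is $f\mapsto f^{03}$. $\square$

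**4.2. *Normalization by the counit.***

**Lemma 4.2.** *There is a coassociative unital homomorphism $\Delta':H\to H\otimes H$ with counit $\varepsilon$, such that $\Delta'\equiv\Delta$ mod $h$.*

*Proof.* Let $T_0:H\to H^{\otimes3}$ be the map of Lemma 4.1. Let $\alpha_j$ be obtained from it by applying $\varepsilon$ in all factors except the $j$-th. Each $\alpha_j$ is an algebra endomorphism congruent to $\mathrm{id}$, hence an automorphism, and $\varepsilon\alpha_j=\varepsilon$. Put
$$T=(\alpha_1^{-1}\otimes\alpha_2^{-1}\otimes\alpha_3^{-1})T_0 .$$
Applying $\varepsilon$ in any two factors of $T$ gives $\mathrm{id}$. Let $T_{12},T_{13},T_{23}$ be obtained from $T$ by applying $\varepsilon$ in the omitted factor. They are unital homomorphisms, are congruent to $\Delta$, and have counit $\varepsilon$.

The left side of Lemma 4.1 shows that $T=(U\otimes\mathrm{id})V$ for some $U,V\equiv\Delta$. The map $\psi=(\mathrm{id}\otimes\varepsilon)V$ is invertible. Replacing $U,V$ by $U\psi$, $(\psi^{-1}\otimes\mathrm{id})V$, we may assume that $(\mathrm{id}\otimes\varepsilon)V=\mathrm{id}$.

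Applying $\varepsilon$ in the third factor of $T$ now gives $U=T_{12}$. Applying it in the second or the first factor gives $V=T_{13}=T_{23}$. Thus
$$T=(T_{12}\otimes\mathrm{id})T_{13},\qquad T_{13}=T_{23}.$$
In the same way, the right side of Lemma 4.1 gives
$$T=(\mathrm{id}\otimes T_{23})T_{13},\qquad T_{13}=T_{12}.$$
So we can take $\Delta'=T_{12}=T_{13}=T_{23}$. $\square$

The bialgebra $(H,\Delta')$ has an antipode, because $\mathrm{id}$ is invertible for convolution modulo $h$, and hence invertible. Together with Lemma 3.3(ii), this yields the following result.

**Theorem 4.3.** *There exists a universal quantization over $\mathbb C$.*

## 5. Rationality.

**5.1. *The category of Hopf operations.*** Let $\mathcal H$ be the $\mathbb Q$-linear symmetric monoidal category freely generated by a Hopf algebra. A universal quantization over $K$ is a strict symmetric monoidal linear functor $\mathcal H\to\widehat{\mathcal P}_K$ with the prescribed leading terms. Let $Q$ be the functor given by Theorem 4.3.

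Let $I^n$ be spanned by the expressions in $\mathcal H$ which contain the commutator $[a,b]=ab-ba$ at least $n$ times. Put $\operatorname{gr}\mathcal H=\bigoplus_n I^n/I^{n+1}$.

In $\operatorname{gr}\mathcal H$ the generating Hopf algebra is commutative, and the class of the commutator in $I^1/I^2$ is a Poisson bracket. It satisfies (1.1), because
$$\Delta[a,b]=[a_1,b_1]\otimes a_2b_2+b_1a_1\otimes[a_2,b_2].$$
So we have a graded functor $\pi:\mathcal P\to\operatorname{gr}\mathcal H$. It is surjective on morphisms, by the definition of $I^n$.

**Lemma 5.1.** *The functor $\pi$ is an isomorphism. For every $N$, the functor $Q$ identifies $(\mathcal H/I^N)\otimes\mathbb C$ with $\widehat{\mathcal P}_{\mathbb C}$ modulo $h^N$.*

*Proof.* The functor $Q$ takes the commutator to $h\{\,,\}+O(h^2)$. So it takes $I^n$ to series of order at least $n$. The composition $\operatorname{gr}Q\circ\pi$ fixes the generators, so it is the identity. Hence $\pi$ is injective, and $\operatorname{gr}Q$ is its inverse over $\mathbb C$. The second statement follows, since the filtrations modulo $I^N$ and $h^N$ are finite. $\square$

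**5.2. *Descent to $\mathbb Q$.***

**Theorem 5.2.** *There exists a universal quantization over $\mathbb Q$.*

*Proof.* Use Lemma 5.1 to transport the operator $h\,\partial/\partial h$ to an operator $D$ on the morphisms of $(\mathcal H/I^N)\otimes\mathbb C$. It has three properties:

- it is a derivation of composition and of tensor product;
- it kills permutations;
- it preserves the filtration and acts on its $n$-th quotient as multiplication by $n$.

Choose a $\mathbb Q$-linear map $\ell:\mathbb C\to\mathbb Q$ with $\ell(1)=1$. For $f$ in $\mathcal H/I^N$, put $D'f=(\mathrm{id}\otimes\ell)Df$. The map $\mathrm{id}\otimes\ell$ commutes with composition and tensor product with rational morphisms. So $D'$ has the same three properties on $\mathcal H/I^N$.

In particular, $\prod_{n<N}(D'-n)=0$. Thus $D'$ is diagonalizable, and its eigenspace with eigenvalue $n$ lies in $I^n/I^N$ and projects isomorphically onto $I^n/I^{n+1}$. Since $D'$ is a derivation, eigenvalues add under composition and tensor product.

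The eigenspaces therefore identify $\mathcal H/I^N$ with $\operatorname{gr}\mathcal H=\mathcal P$ truncated in degree $N$, as symmetric monoidal categories. These identifications are compatible as $N$ varies. In the limit they give a functor $\mathcal H\to\widehat{\mathcal P}_{\mathbb Q}$ which induces $\pi^{-1}$ on the associated graded categories. This is a universal quantization. $\square$

## 6. Quantization of Lie bialgebras.

**6.1. *The enveloping algebra.*** Let $\mathfrak a$ be a Lie bialgebra over a field $k$ of characteristic zero, with cobracket $\delta:\mathfrak a\to\Lambda^2\mathfrak a$. Write $U=U(\mathfrak a)$, and let $\Delta$ now denote its usual coproduct.

**Definition** ([Dr1]). A *quantization* of $\mathfrak a$ is a topologically free Hopf algebra $U_h$ over $k[[h]]$, with $U_h/hU_h=U$ as Hopf algebras, such that
$$h^{-1}(\Delta_h-\Delta_h^{op})(x)\equiv\delta(x_0)\mod h$$
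whenever $x\in U_h$ reduces to $x_0\in\mathfrak a$.

The next lemma is standard [Dr1]; we include the verification.

**Lemma 6.1.** *The cobracket extends to a map $\delta:U\to U\otimes U$ which makes $U$ a Poisson Hopf algebra in the category opposite to that of vector spaces.*

*Proof.* By the cocycle condition, $x\mapsto\Delta(x)+\nu\delta(x)$ is a Lie homomorphism from $\mathfrak a$ to $U^{\otimes2}[\nu]/(\nu^2)$. So $\delta$ extends to $U$ with
$$\delta(ab)=\delta(a)\Delta(b)+\Delta(a)\delta(b),\tag{6.1}$$
which is the dual of (1.1).

Put $\delta_{12}=(\delta\otimes\mathrm{id})\Delta$, and define the other $\delta_{ij}$ by permuting factors. The remaining axioms require the vanishing of
$$\delta+\delta^{op},\qquad(\Delta\otimes\mathrm{id})\delta-\delta_{13}-\delta_{23},\qquad \sum_{\rm cyclic}(\delta\otimes\mathrm{id})\delta .$$
All three maps vanish on $\mathfrak a$. The first two are derivations along the iterated coproduct, so they are zero. The failure of $(\delta\otimes\mathrm{id})\delta$ to be such a derivation is then
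$$(\delta_{23}-\delta_{31})(a)\,\delta_{12}(b)+\delta_{12}(a)\,(\delta_{23}-\delta_{31})(b),$$
whose cyclic sum is zero. So the third map is a derivation too, and vanishes. $\square$

Evaluate the formulas of Theorem 5.2 on $U$, with arrows reversed, and extend them $k[[h]]$-linearly and continuously. We get a topological Hopf algebra structure on $U[[h]]$, which we denote by $U_h(\mathfrak a)$. It reduces to $U$ modulo $h$, and $\Delta_h-\Delta_h^{op}\equiv h\delta$ mod $h^2$.

A homomorphism of Lie bialgebras induces a map of enveloping algebras which commutes with the Hopf operations and with $\delta$. It therefore commutes with all these formulas. This proves the following theorem.

**Theorem 6.2.** *For every Lie bialgebra $\mathfrak a$ over $k$, the Hopf algebra $U_h(\mathfrak a)$ is a quantization of $\mathfrak a$. The assignment $\mathfrak a\mapsto U_h(\mathfrak a)$ is a functor.*

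**6.2. *Universality.*** Call a map $\mathfrak a^{\otimes p}\to\mathfrak a^{\otimes q}$ *acyclic* if it is given by a formula, independent of $\mathfrak a$, which is a rational linear combination of expressions built from the bracket, the cobracket and permutations by composition and tensor product. Identify $U$ with $\bigoplus_p S^p\mathfrak a$ by symmetrization, and regard $S^p\mathfrak a$ as the image of the symmetrizer in $\mathfrak a^{\otimes p}$.

**Theorem 6.3.** *For every $n$, all components*
$$S^p\mathfrak a\otimes S^q\mathfrak a\to S^l\mathfrak a,\qquad S^l\mathfrak a\to S^p\mathfrak a\otimes S^q\mathfrak a$$
*of the coefficients of $h^n$ in the product and coproduct of $U_h(\mathfrak a)$ are acyclic. The same holds for the unit, counit and antipode. Each term contains exactly $n$ cobrackets.*

*Proof.* Consider maps between tensor powers of $U$ whose restriction to each product of symmetric powers is a finite sum, independent of $\mathfrak a$, of acyclic components. This class is closed under composition and tensor product. By construction, each coefficient of $h^n$ is a rational combination of expressions in the Hopf operations of $U$ and $n$ copies of $\delta$. So it suffices to show that these operations and $\delta$ belong to the class.

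The unit, counit, coproduct and antipode of $U$ involve only permutations and rational numbers.

For the product, note that $x_1\cdots x_p$, with $x_j\in\mathfrak a$, differs from its symmetrization by a fixed rational combination of shorter products, in each of which two factors have been replaced by their bracket. By induction on $p$, its components are acyclic and contain no cobracket.

Finally, (6.1) gives
$$\delta(x_1\cdots x_p)=\sum_j\Delta(x_1\cdots x_{j-1})\,\delta(x_j)\,\Delta(x_{j+1}\cdots x_p).$$
So the components of $\delta$ are acyclic, with one cobracket in each term. $\square$
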